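\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\parskip 1ex

\title{A short Fourier analysis of the sum-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum-free process builds a subset of $\Z_{2n}$ one element at a time, each time choosing uniformly among the new elements that create no solution of $a+b=c$. Bennett proved that with high probability it lasts for at least $\frac16 n^{1/2}\log^{1/2}n$ steps. We give a short, self-contained proof, which also raises the constant to $\frac3{10}$. No degrees or codegrees are tracked. The proof is a single induction based on Parseval's identity, and its probabilistic input is the inequalities of Markov and Azuma--Hoeffding.
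\end{abstract}

\section{Introduction}

A maximal independent set in a hypergraph can be generated by the random greedy algorithm: begin with no vertices, and keep adding a uniformly random vertex among those that would not complete an edge. The best known example is the triangle-free process. Bohman \cite{Bo} found the order of its final size, and the asymptotic value was obtained by Bohman and Keevash \cite{BK} and by Fiz Pontiveros, Griffiths and Morris \cite{FGM}. Bennett and Bohman \cite{BB} gave a general lower bound. On an $r$-uniform, $D$-regular hypergraph with $N$ vertices that meets certain degree and codegree conditions, the algorithm typically selects $\Omega(N(\log N/D)^{1/(r-1)})$ vertices.

Our subject is the \emph{sum-free process}, in which the vertices are the elements of $\Z_{2n}$ and the edges are the solutions of $a+b=c$, with $a=b$ allowed. The independent sets are then called \emph{sum-free}. This hypergraph falls outside the scope of \cite{BB}, mainly because $v$ and $-v$ have codegree of order $n$. Bennett \cite{Be} nevertheless proved that with high probability the process reaches size $\frac16 n^{1/2}\log^{1/2}n$. His proof uses the differential equations method. It controls ten kinds of random variables, by means of six error functions that must satisfy six differential inequalities. Bennett and Priestley \cite{BP} later extended the theorem of \cite{BB}, by the same method, to hypergraphs in which a few pairs have large codegree. Their result implies Bennett's bound with an unspecified constant in place of $\frac16$.

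We prove Bennett's theorem in the following stronger form. Logarithms are natural, and ``with high probability'' (w.h.p.) means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
The final set of the sum-free process on $\Z_{2n}$ has, w.h.p., at least
\[
m:=\left\lceil \tfrac{3}{10}\, n^{1/2}\log^{1/2}n\right\rceil
\]
elements.
\end{theorem}

The earlier proofs estimate, vertex by vertex, the probability of becoming unavailable in the next step. This requires a system of degree variables, and separate treatment of those $v$ for which $-v$ has been chosen. We estimate this probability only in mean square. It is essentially a sum of three convolutions of the chosen set with the available set, so its deviation from a constant is a \emph{product} of two small errors. This gain lets one inequality sustain itself throughout the process.

Several ingredients are borrowed. The terminology and the predicted trajectory come from \cite{Be}. The plan of bounding the martingale terms first and then arguing deterministically is that of Warnke \cite{Wa}, who traces it to Kurtz. Fourier analysis is a standard tool for sum-free sets (see e.g.\ \cite{GR}), and the splitting of an error into a Fourier-uniform part and a part of small mean square is familiar from arithmetic regularity lemmas \cite{GT}. No result of these papers is used below.

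\section{The Process and Its Random Variables}

Put $N:=2n$, and assume throughout that $n$ is large. Let $S_i$ be the set chosen in the first $i$ steps, so $|S_i|=i$. Let $Q_i$ be the set of \emph{open} elements, meaning those $v\notin S_i$ for which $S_i\cup\{v\}$ is sum-free. Thus $Q_0=\Z_N\setminus\{0\}$. As long as $Q_i\neq\emptyset$, we draw $x_i$ from the distribution $\mu_i:=\one_{Q_i}/|Q_i|$ and set $S_{i+1}:=S_i\cup\{x_i\}$. We write $\F_i$ for the history before $x_i$ is drawn.

An open element $v\ne x_i$ stops being open exactly when $S_i\cup\{x_i,v\}$ contains a solution of $a+b=c$. Such a solution must use both $x_i$ and $v$, neither of which is $0$. Hence $Q_{i+1}=Q_i\setminus C_i$, where
\[
C_i:=(x_i+S_i)\cup(x_i-S_i)\cup(S_i-x_i)\cup\{x_i,2x_i\}\cup\{v:2v=x_i\}.
\]
It is convenient to count the first three sets with multiplicity and to drop the others. So we define three functions on $\Z_N$:
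\[
K_i:=\one_{x_i+S_i}+\one_{x_i-S_i}+\one_{S_i-x_i},\qquad
h_i:=\E[K_i\mid\F_i],\qquad
g_i:=h_i-\frac{3i}{N}.
\]
Both $K_i$ and $h_i$ are nonnegative and sum to $3i$.

Fix a primitive $N$th root of unity $\omega$, and let $\wh f(k):=\sum_{v}f(v)\omega^{kv}$ for $k\in\Z_N$. We abbreviate the transform of $\one_{S_i}$ to $\wh S_i$. All norms are taken with respect to counting measure, so that
\[
\|\wh f\|_\infty\le\|f\|_1,\qquad \|\wh f\|_2=N^{1/2}\|f\|_2\quad\text{(Parseval)}.
\]
We have $\wh K_i(k)=\omega^{kx_i}\wh S_i(k)+\omega^{kx_i}\overline{\wh S_i(k)}+\omega^{-kx_i}\wh S_i(k)$ and $\E[\omega^{kx_i}\mid\F_i]=\wh\mu_i(k)$. The transform of a constant vanishes at every $k\ne0$. Therefore
\begin{equation}\label{eq:product}
\wh g_i(0)=0,\qquad |\wh g_i(k)|\le 3\,|\wh\mu_i(k)|\,|\wh S_i(k)|\quad\text{for }k\neq0.
\end{equation}

\section{Anticipating the trajectory}

If $g_j$ is negligible, then an open element survives the choice of $x_j$ with probability about $1-3j/N$. This suggests $|Q_i|\approx Np_i$, where
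\[
p_i:=\prod_{0\le j<i}\left(1-\frac{3j}{N}\right).
\]
For $i\le m$ we have $\log p_i=-3i(i-1)/(2N)+O(m^3/N^2)=-3i^2/(4n)+o(1)$. The smallest of these values $p_i$ is
\[
p:=p_m=(1+o(1))\,n^{-27/400}.
\]

\section{Proof Overview}

Let $T$ be the least $i\le m$ with $|Q_i|<Np_i/2$, and let $T:=m$ if there is no such $i$. The process makes at least $T$ steps, so it suffices to show that $T=m$ w.h.p. Note that the event $\{j<T\}$ is determined by $\F_j$.

For $j<T$ put $w_j:=\one_{Q_j}/p_{j+1}$. This function is determined by $\F_j$, and $0\le w_j\le1/p$. Since $\one_{Q_{j+1}}=\one_{Q_j}(1-\one_{C_j})$ and $p_{j+1}=p_j(1-3j/N)$,
\[
\frac{\one_{Q_{j+1}}}{p_{j+1}}-\frac{\one_{Q_j}}{p_j}
=-w_j\left(\one_{C_j}-\frac{3j}N\right)
=-w_j(\one_{C_j}-h_j)-w_jg_j.
\]
Summing over $j$ gives, for $i\le T$, the exact identity
\begin{equation}\label{eq:split}
\frac{\one_{Q_i}}{p_i}=1-M_i-R_i,
\end{equation}
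where
\[
M_i:=\one_{\{0\}}+\sum_{j<i}w_j(\one_{C_j}-h_j),\qquad R_i:=\sum_{j<i}w_jg_j.
\]

The term $M_i$ is nearly a martingale, and Section~\ref{sec:noise} shows that w.h.p.\ $\|\wh M_i\|_\infty\le\eps N$. The term $R_i$ is the accumulated drift, and Section~\ref{sec:drift} deduces by induction that $\|\wh R_i\|_2\le\rho N$. The two tolerances do not depend on $i$. They are
\[
\eps:=\frac{\log^2n}{n^{1/4}p},\qquad \rho:=\frac{p}{\log^2n},
\]
and they satisfy
\begin{equation}\label{eq:param}
\eps\le\rho^2p^{1/2}\le\rho,\qquad \frac{37m^2\rho}{Np}\le1.
\end{equation}
Indeed, $\eps/(\rho^2p^{1/2})=n^{-1/4}p^{-7/2}\log^6n=n^{-11/800+o(1)}$, and $m^2\rho/(Np)=O(1/\log n)$.

\section{Preliminaries}

We first check that replacing $\one_{C_i}$ by $K_i$ costs little. This is the only place where the pairs $v,-v$ need any attention.

\begin{lemma}\label{lem:overlap}
W.h.p.\ $\sum_{i<T}\|\one_{C_i}-K_i\|_1\le m^{3/2}$.
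\end{lemma}

\begin{proof}
An equation $2v=a$ has at most two solutions in $\Z_N$. So $\|\one_{C_i}-K_i\|_1$ is at most $4$ plus the sizes of the pairwise intersections of $x_i+S_i$, $x_i-S_i$ and $S_i-x_i$. For $i<T$ this gives
\[
\|\one_{C_i}-K_i\|_1\le4+|S_T\cap(-S_T)|+Y_i,
\]
where
\[
Y_i:=\#\{(s,s')\in S_i^2:2x_i=s-s'\}+\#\{(s,s')\in S_i^2:2x_i=s+s'\}.
\]
When $i<T$, the element $x_i$ takes any given value with conditional probability at most $q:=2/(Np)$, and hence $\E[Y_i\mid\F_i]\le4m^2q$. The choice of $x_i$ adds at most two elements to $S_i\cap(-S_i)$, and it adds none unless $x_i$ lies in $(-S_i)\cup\{n\}$, a set of size at most $m$. Hence $\E|S_T\cap(-S_T)|\le2m^2q$. The sum in the lemma therefore has expectation at most
\[
m(4+6m^2q)=O(mp^{-1}\log n)=o(m^{3/2}),
\]
and Markov's inequality finishes the proof.
\end{proof}

The Azuma--Hoeffding inequality \cite{Az,Ho} states that a sum of at most $m$ real martingale differences, each of absolute value at most $b$, exceeds $a>0$ in absolute value with probability at most $2\exp(-a^2/(2mb^2))$. Applying it to real and imaginary parts with $a=b(m/2)^{1/2}\log n$, and taking a union bound over $i$, we obtain the following.

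\begin{lemma}\label{lem:azuma}
Let $X_0,\dots,X_{m-1}$ be complex random variables such that $X_j$ is determined by $\F_{j+1}$, $\E[X_j\mid\F_j]=0$ and $|X_j|\le b$. With probability at least $1-4m\exp(-\frac14\log^2n)=1-o(1/N)$,
\[
\Big|\sum_{j<i}X_j\Big|\le b\,m^{1/2}\log n\qquad\text{for all }i\le m.
\]
\end{lemma}

\section{Tracking the \texorpdfstring{$S$ and $M$}{S and M} variables}\label{sec:noise}

\begin{lemma}\label{lem:noise}
W.h.p., for all $i\le T$,
\begin{equation}\label{eq:noise}
\Big\|\wh S_i-\sum_{j<i}\wh\mu_j\Big\|_\infty\le\eps m
\qquad\text{and}\qquad
\|\wh M_i\|_\infty\le\eps N.
\end{equation}
\end{lemma}

\begin{proof}
For each $k\in\Z_N$ we apply Lemma~\ref{lem:azuma} to the two sequences
\[
X_j:=\omega^{kx_j}-\wh\mu_j(k),\qquad
X_j':=\sum_v w_j(v)\big(K_j(v)-h_j(v)\big)\omega^{kv}\qquad(j<T),
\]
with both set equal to $0$ for $j\ge T$. Both have conditional mean zero. Clearly $|X_j|\le2$ and $|X_j'|\le(\|K_j\|_1+\|h_j\|_1)/p\le6m/p$. W.h.p.\ the conclusion of Lemma~\ref{lem:azuma} holds for all $2N$ sequences, and the conclusion of Lemma~\ref{lem:overlap} holds too.

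In that case the first norm in \eqref{eq:noise} is at most $2m^{1/2}\log n\le\eps m$. For the second, writing $\one_{C_j}-h_j=(\one_{C_j}-K_j)+(K_j-h_j)$ gives
\[
|\wh M_i(k)|\le1+\frac1p\sum_{j<i}\|\one_{C_j}-K_j\|_1+\Big|\sum_{j<i}X_j'\Big|
\le1+\frac{m^{3/2}(1+6\log n)}{p}.
\]
The right side is $O(n^{3/4}p^{-1}\log^{7/4}n)=o(\eps N)$.
\end{proof}

\section{Tracking the \texorpdfstring{$R$}{R} variable}\label{sec:drift}

The remaining estimate is deterministic.

\begin{lemma}\label{lem:drift}
If \eqref{eq:noise} holds for all $i\le T$, then $\|\wh R_i\|_2\le\rho N$ for all $i\le T$.
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $R_0=0$. Let $1\le i\le T$ and write $r_j(k):=|\wh R_j(k)|/N$. The induction hypothesis gives $\|r_j\|_\infty\le\|r_j\|_2\le\rho$ for all $j<i$.

Let $j<i$ and $k\ne0$. Since $j<T$, we have $|Q_j|\ge Np_j/2$. So \eqref{eq:split} and the second bound in \eqref{eq:noise} give
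\[
|\wh\mu_j(k)|=\frac{p_j}{|Q_j|}\,\big|\wh M_j(k)+\wh R_j(k)\big|\le2\eps+2r_j(k)\le4\rho.
\]
As this holds for every $j<i$, the first bound in \eqref{eq:noise} gives
\[
|\wh S_j(k)|\le\eps m+\sum_{\ell<j}|\wh\mu_\ell(k)|\le3\eps m+2\sum_{\ell<j}r_\ell(k).
\]
Substituting in \eqref{eq:product}, we get
\[
|\wh g_j(k)|\le9\eps m\,|\wh\mu_j(k)|+24\rho\sum_{\ell<j}r_\ell(k),
\]
which is also true for $k=0$ because $\wh g_j(0)=0$. Now take $\ell^2$ norms. By Parseval, $\|\wh\mu_j\|_2^2=N/|Q_j|\le2/p$. With \eqref{eq:param} this yields
\[
\|\wh g_j\|_2\le9\eps m\,(2/p)^{1/2}+24m\rho^2\le37m\rho^2.
\]
Finally we use Parseval twice more, together with $0\le w_j\le1/p$ and \eqref{eq:param}:
\[
\|\wh R_i\|_2\le N^{1/2}\sum_{j<i}\|w_jg_j\|_2\le\frac1p\sum_{j<i}\|\wh g_j\|_2\le\frac{37m^2\rho^2}{p}\le\rho N.\qedhere
\]
\end{proof}

\section{Tracking the \texorpdfstring{$Q$}{Q} variable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
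Summing \eqref{eq:split} over $\Z_N$ gives $|Q_i|/p_i=N-\wh M_i(0)-\wh R_i(0)$. By Lemmas~\ref{lem:noise} and~\ref{lem:drift}, w.h.p.
\[
\left|\frac{|Q_i|}{Np_i}-1\right|\le\eps+\rho=o(1)\qquad\text{for all }i\le T.
\]
In particular $|Q_T|\ge Np_T/2$. By the definition of $T$ this forces $T=m$, so the process chooses at least $m$ elements.
\end{proof}

The proof also confirms that w.h.p.\ $|Q_i|=(1+o(1))\,2n\,e^{-3i^2/(4n)}$ for all $i\le m$. The constant $\frac3{10}$ is limited by the first inequality in \eqref{eq:param}, and any constant below $\sqrt{2/21}$ would serve equally well. This is still short of the value $\sqrt{2/3}$ conjectured in \cite{Be}. That paper also determines the asymptotic number of chosen pairs $v,-v$. We have not reproved this separate result, since the crude upper bound in the proof of Lemma~\ref{lem:overlap} is all that the theorem requires.

\end{document}
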